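# Partition Dimension and Locating Coloring Are NP-Complete on Subcubic Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Partition Dimension (PD) problem, the vertices of a connected graph must be colored with at most $k$ colors so that every vertex is identified by its distances to the color classes. The Locating Coloring (LC) problem also requires adjacent vertices to have different colors. Both problems have been studied on trees for more than two decades. This work has produced bounds and exact values for special families, but the complexity of both problems on trees has remained open.

We determine this complexity for every $k$. On trees of maximum degree three, PD is NP-complete for every fixed $k\ge3$, and LC is NP-complete for every fixed $k\ge4$. All smaller values of $k$ are solvable in polynomial time. Thus, unless P = NP, the known characterizations of trees with partition dimension 2 and of trees with locating-chromatic number 3 have no efficiently testable counterpart for one more color.

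## 1. Introduction

Many problems in navigation and fault detection ask us to recognize a position in a network from a few distance measurements. When distances are measured to individual landmark vertices, the least number of landmarks needed is the *metric dimension* of Slater [1] and of Harary and Melter [2]. Chartrand, Salehi and Zhang [3] studied the version in which the vertices are divided into classes and one measures the distance to the nearest member of each class. Chartrand, Erwin, Henning, Slater and Zhang [4] added the requirement that the classes be independent sets. The survey of Kuziak and Yero [5] and the introduction of [6] describe the large literature on these two parameters.

We write $[n]=\{1,\dots,n\}$. In a connected graph $G$, the distance between two vertices is $d(u,v)$, and $d(v,S)=\min_{u\in S}d(v,u)$, with $d(v,\emptyset)=\infty$. A coloring with $k$ colors divides $V(G)$ into classes $V_1,\dots,V_k$, some of which may be empty. It is *proper* if adjacent vertices have different colors. The *code* of a vertex $v$ is
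$$\bigl(d(v,V_1),\dots,d(v,V_k)\bigr).$$
A coloring is *resolving* if all vertices have different codes. A graph is *subcubic* if its maximum degree is at most three.

**Definition 1 (Partition Dimension).** The *partition dimension* $\mathrm{pd}(G)$ is the least number of colors in a resolving coloring of $G$.

**Definition 2 (Locating-Chromatic Number).** The *locating-chromatic number* $\chi_L(G)$ is the least number of colors in a proper resolving coloring of $G$.

For example, a path on at least three vertices has $\mathrm{pd}=2$ and $\chi_L=3$. In both cases an optimal coloring gives one endpoint a color of its own. The corresponding decision problems are the following.

> **Decision versions of PD and LC**
>
> **Input:** A connected graph $G$ and an integer $k$.
>
> **Question 1 (PD):** Is $\mathrm{pd}(G)\le k$?
>
> **Question 2 (LC):** Is $\chi_L(G)\le k$?

The metric dimension of a tree is given by a simple formula [1, 2], so trees are the natural first case for both problems. The graphs of partition dimension 2 are the paths [3], and Rodríguez-Velázquez, Yero and Lemańska [7] gave bounds on the partition dimension of general trees. Baskoro and Asmiati [8] characterized the trees with $\chi_L=3$. For general trees there are bounds on $\chi_L$ and algorithms that find locating colorings without a guarantee of optimality [9, 10]. Haryeni and Baskoro [11] constructed families of graphs with $\mathrm{pd}=3$ or $\chi_L=4$, the first values for which no characterization is known.

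The closest hardness result is due to Chakraborty, Foucaud, Nandi, Sen and Supraja [6]. They proved that LC is NP-complete on 4-partite graphs of average degree at most 7 and maximum average degree at most 20. Among related problems, metric dimension is NP-hard at treewidth 24 [12] and, by a recent preprint, at treewidth two [13]. Truncated metric dimension is NP-hard on trees, but becomes polynomial when the truncation radius is fixed [14]. To our knowledge, neither a polynomial algorithm nor a hardness proof was known for PD or LC on trees, even with $k$ part of the input.

**New Results:** We prove that on subcubic trees PD is NP-complete for every fixed $k\ge3$, and LC is NP-complete for every fixed $k\ge4$ (Theorem 13). Unless P = NP, neither the degree bound nor the thresholds on $k$ can be lowered.

One proof handles both problems. In Section 3 we encode a numerical matching problem in a rooted tree where only vertices of equal depth need different codes. In Section 4 we show how to distinguish all vertices at the cost of exactly one more color. Repeating that step gives every larger $k$.

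## 2. Preliminary Results

Throughout the paper, $q=2$ refers to PD and $q=3$ refers to LC. **When $q=3$, all colorings are required to be proper.**

In a rooted tree, the *level* of a vertex is its depth plus a fixed integer, so levels increase downward and may be negative. A rooted tree is *binary* if every vertex has at most two children. A path is *vertical* if each vertex after the first is a child of the preceding one. A rooted tree $R$ is *pendant* in a tree $T$ if $R$ is a subtree of $T$ and only its root may have neighbors outside $R$. We allow $T=R$.

**Definition 3.** A rooted tree $R$ is *$p$-level-resolvable* if it has a coloring with at most $p$ colors in which any two vertices on the same level have different codes. It is a *$p$-obstruction* if, for every tree $T$ in which $R$ is pendant, every resolving coloring of $T$ uses more than $p$ colors on $R$.

A *cherry* consists of a vertex, called its *center*, and two children of it that are leaves. The following facts are standard.

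**Observation 4.**

(a) If the two leaves of a cherry have different codes, then they have different colors. The cherry then carries at least $q$ colors.

(b) If $R$ is pendant in $T$ and color $i$ does not occur on $R$, then all vertices on one level of $R$ have the same distance to $V_i$.

For the next two lemmas, let $R$ be pendant in $T$, and fix a resolving coloring of $T$ whose set $Q$ of colors on $R$ has size exactly $q$. Codes are computed in $T$.

A vertex of $R$ is *active* if its closed neighborhood in $R$ contains all colors of $Q$. It is *low* if it is active or adjacent to an active vertex. The center of a cherry is always active. For $q=2$, an inactive vertex has the same color as all its neighbors in $R$. For $q=3$, all its neighbors in $R$ share one color.

**Lemma 5.** *Every level of $R$ below the root contains at most $q$ active vertices and at most $q^2-q$ low inactive vertices.*

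*Proof.* By Observation 4(b), vertices on the same level must differ in a coordinate from $Q$. In these coordinates, an active vertex has one entry 0 and all other entries 1. This leaves $q$ possibilities.

A vertex other than the root has the same neighbors in $R$ and in $T$. If it is low and inactive, its entries are therefore a permutation of $(0,2)$ when $q=2$, and of $(0,1,2)$ when $q=3$. This leaves $q^2-q$ possibilities. ∎

The next lemma says that an active vertex near a branching forces an active vertex not far below that branching.

**Lemma 6.** *Let $v\in V(R)$ have two children, and suppose that some active vertex is within distance $a$ of $v$. Then some descendant of $v$ within distance $a+1$ of $v$, possibly $v$ itself, is active.*

*Proof.* Suppose not, and consider the descendants of $v$ within distance $a+2$, including $v$. If $q=2$, they all have the same color. If $q=3$, two colors alternate on them level by level. In both cases the two children of $v$ have equal distances to the $q-1$ colors that occur there.

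Let $i$ be the remaining color of $Q$. The given active vertex shows that $\delta=d(v,V_i)\le a+1$. Let $u$ be either child. A vertex of color $i$ below $u$ is at distance at least $a+2\ge\delta+1$ from $u$, and every other vertex of color $i$ is reached through $v$. Hence $d(u,V_i)=\delta+1$. Together with Observation 4(b), this gives the two children the same code, a contradiction. ∎

We reduce from the following problem, where $r\ge2$ is fixed.

> **$r$-fold Sum Matching**
>
> **Input:** Sets $X,Y$ of positive integers and positive integer targets $b_1,\dots,b_J$, all in unary, such that $J=r|X|=r|Y|$ and $\sum_h b_h=r\bigl(\sum_{x\in X}x+\sum_{y\in Y}y\bigr)$.
>
> **Question:** Are there pairs $(x_h,y_h)\in X\times Y$, for $h\in[J]$, such that $x_h+y_h\le b_h$, each element of $X$ occurs at most $r$ times as $x_h$, and each element of $Y$ occurs at most $r$ times as $y_h$?

In any solution, every element occurs exactly $r$ times. Consequently $x_h+y_h=b_h$ for all $h$.

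**Lemma 7.** *For every fixed $r\ge2$, $r$-fold Sum Matching is NP-hard.*

*Proof.* Yu, Hoogeveen and Lenstra [15] proved that Restricted Numerical 3-Dimensional Matching is strongly NP-complete. In an equivalent form, its input is $a_1,\dots,a_n\in\{2,\dots,2n\}$ with $\sum_j a_j=n(n+1)$. The question is whether there are permutations $\pi,\pi'$ of $[n]$ with $\pi(j)+\pi'(j)=a_j$ for all $j$.

Put $M=2n+1$ and
$$X=[n]\cup\{M(2n+i):i\in[n]\},\qquad Y=[n]\cup\{M(3n+i):i\in[n]\}.$$
The targets are $a_1,\dots,a_n$ and, for each $i\in[n]$:

- $r-1$ copies of $i+M(3n+i)$;
- $r-1$ copies of $M(2n+i)+i$;
- one copy of $M(2n+i)+M(3n+i)$.

There are $2rn$ targets, and their sum is as required. Given $\pi$ and $\pi'$, we obtain a solution by splitting each added target as displayed.

Conversely, consider a solution. It meets all targets exactly. Call the elements of $[n]$ *small* and the others *large*. The quotient $\lfloor(x+y)/M\rfloor$ is 0 if both summands are small. It lies in $(2n,3n]$ if only $x$ is large, lies in $(3n,4n]$ if only $y$ is large, and exceeds $5n$ if both are large. If exactly one summand is small, it equals the remainder modulo $M$.

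The first two groups of added targets therefore use each small element of $X$ and of $Y$ exactly $r-1$ times. The targets $a_j$ use only small elements, and so use each at most once. Their pairs define $\pi$ and $\pi'$. ∎

## 3. NP-hardness of Level Resolution on Rooted Trees

We use the following constants.

| Problem | $q$ | $\varepsilon$ | $A$ | $r=q\lvert A\rvert$ |
|---|---|---|---|---|
| PD | 2 | 1 | $\{0,2\}$ | 4 |
| LC | 3 | 0 | $\{0,1,2,3\}$ | 12 |

A level is *regular* if its residue modulo 4 lies in $A$. Thus the regular levels are the even levels for $q=2$ and all levels for $q=3$.

Let $I=(X,Y,b_1,\dots,b_J)$ be an instance of $r$-fold Sum Matching, and let $U$ be the largest of its elements and targets. Put
$$\Lambda=31+\varepsilon,\qquad P=32(U+J+1),\qquad f_h=6P+4b_h+1\quad(h\in[J]).$$

> **Construction of $R_I$.**
>
> **Cells.** For $t\in\{P,P+4,\dots,12P\}$, the levels $t,\dots,t+3$ form a *cell*. The cell of $x\in X$ starts at $P+8x$, and the cell of $y\in Y$ starts at $11P+8y$. These cells are *open*. All other cells are *closed*.
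>
> **Blocker Gadgets.** A *blocker of level $t$* is a vertical path that ends on level $t$, with two leaves attached to its last vertex. This vertex is its *tip*. For each closed cell starting at $t$, take $q$ blockers of level $t$. If $q=3$, also take three blockers of level $t+1$.
>
> **Target Gadgets.** For each $h\in[J]$, take a vertical path that ends on level $12P$. Let $u_h$ and $w_h$ be its vertices on levels $P$ and $f_h$. Attach one additional leaf to each of $u_h$ and $w_h$.
>
> **Spine.** Number all gadgets $1,\dots,W$ so that target gadget $h$ has number $h$ and gadget $J+1$ is a blocker of level $P$. The *spine* is a vertical path from the root, on level $-\Lambda(W+1)$, to level $-\Lambda$. The path of gadget $s$ starts at a new child of the spine vertex on level $-\Lambda s$.

The tree $R_I$ is binary and contains a cherry. It has $O(P)$ gadgets and $O(P^2)$ vertices. The cells of $X$ lie between levels $P$ and $2P$, and those of $Y$ lie between levels $11P$ and $12P$.

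The blockers use up the codes needed for active vertices in closed cells. The branching at $u_h$ then forces target gadget $h$ to use the cell of some $x\in X$. The branching at $w_h$ forces it to use the cell of some $y\le b_h-x$. We begin with the effect of the blockers.

**Lemma 8.** *Let $R_I$ be pendant in $T$, and let a resolving coloring of $T$ use exactly $q$ colors on $R_I$. If a target gadget has an active vertex on a level $\ell\ge P$, then it has an active vertex on a regular level $\ell'$ of an open cell, with $|\ell-\ell'|\le1$.*

*Proof.* If $\ell$ is not regular, then $q=2$ and $\ell$ is odd. The active vertex has a neighbor of the other color, which is active and lies on an even level. So in every case the gadget has an active vertex $v$ on a regular level $\ell'\in[P,12P]$ with $|\ell-\ell'|\le1$.

Suppose that $\ell'$ lies in a closed cell starting at $t$. Each possibility contradicts Lemma 5.

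- If $\ell'=t$, or if $q=3$ and $\ell'=t+1$, then the level of $v$ already contains $q$ active tips.
- If $\ell'=t+2$, then the parent of $v$ is a low vertex on level $t+1$. The blockers already have $q^2$ low vertices there: four leaves when $q=2$, and six leaves and three tips when $q=3$.
- If $q=3$ and $\ell'=t+3$, then the parent of $v$ is low, and it is inactive by the previous case. Level $t+2$ already contains six leaves of blockers. These are low, and they are inactive because a leaf cannot see three colors. ∎

We next prepare the coloring for yes-instances. Its colors are the elements of $\mathbb Z_q$. Regard $\mathbb Z$ as a two-way infinite path, and define $\varphi:\mathbb Z\to\mathbb Z_q$ by
$$
\varphi(j)=\begin{cases}0&j\le0,\\-1&j\ge1\end{cases}\quad(q=2),
\qquad
\varphi(j)=\begin{cases}0&j\text{ even},\\1&j\text{ odd and negative},\\-1&j\text{ odd and positive}\end{cases}\quad(q=3).
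$$
For $g\in\mathbb Z_q$, let $\kappa(j,g)$ be the code of vertex $j$ under the coloring $g+\varphi$.

**Lemma 9.**

*(a) If $\kappa(j,g)=\kappa(j',g')$, and also $j\equiv j'\pmod2$ when $q=2$, then $(j,g)=(j',g')$.*

*(b) For $a\ge1$, the vectors $\kappa(a+\varepsilon,g)$ and $\kappa(-a,g-1)$ differ by at most one in each coordinate. When $q=3$, their zeros are in different coordinates.*

*(c) Restricting the path to an interval containing $-1,0,1$ does not change the codes of the remaining vertices.*

*Proof.* Let $q=2$. A vertex $j\le0$ has color $g$ and distance $1-j$ to the other color. A vertex $j\ge1$ has color $g-1$ and distance $j$ to the other color. Equal codes thus imply $j'=j$ or $j'=1-j$. Parity excludes the second option, and the color then determines $g$. The two vectors in (b) are equal.

Let $q=3$. A vertex $j>0$ has one of the colors $g,g-1$. It is at distance 1 from the other of these and at distance $j+1$ from color $g+1$. A vertex $j<0$ has one of the colors $g,g+1$. It is at distance 1 from the other of these and at distance $|j|+1$ from color $g-1$. The largest entry of a code is therefore $|j|+1$, also when $j=0$. For a fixed $j$, the color determines $g$.

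It remains to compare $\kappa(a,g)$ with $\kappa(-a,g')$ for $a\ge1$. Their largest entries are in the same coordinate exactly when $g'=g-1$. In that case the colors of the two vertices are $g$ and $g-1$ for even $a$, and $g-1$ and $g$ for odd $a$. The entries 0 and 1 are thus exchanged. This proves (a) and (b).

For (c) and either value of $q$, a nearest vertex of every color lies in the smallest interval containing $j,-1,0,1$. ∎

We will assemble the coloring of $R_I$ from shifted pieces of this path. A *label* is a pair $(t,g)$, where $t$ is a regular level and $g\in\mathbb Z_q$. A label $(t',g')$ is a *successor* of $(t,g)$ if $g'=g-1$ and $t'-t-\varepsilon$ is odd and at least 3. Their *midpoint* is $m=(t+t'+\varepsilon-1)/2$. It satisfies
$$m-t-\varepsilon=t'-(m+1)\ge1. \tag{1}$$
Choose one of the two leaves of each blocker and call it *spare*.

**Lemma 10.** *Suppose that the vertices of $R_I$ other than the spare leaves are partitioned into vertical paths, called segments, and that each segment has a label. Assume the following.*

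1. *A segment labeled $(t,g)$ has vertices on levels $t-1$, $t$ and $t+1$.*
2. *If a parent and its child lie in different segments, then the child's label is a successor of the parent's label, and the parent's level is their midpoint.*
3. *Different segments have different labels.*
4. *The tip of every blocker of level $t$ lies in a segment whose label has level $t$, and no segment has a label of level $t+2$.*

*Then $R_I$ is $q$-level-resolvable.*

*Proof.* To a vertex $v$ on level $\ell$ of a segment labeled $(t,g)$, assign the color $g+\varphi(\ell-t)$ and the vector $D(v)=\kappa(\ell-t,g)$. To a spare leaf $v$ whose parent lies in this segment, assign the color $g+\varphi(-1)$ and the vector $D(v)=\kappa(-1,g)$. By conditions 1 and 4, the cherry of this leaf is colored like the vertices $-1,0,1$ of the infinite path.

Along every edge, each coordinate of $D$ changes by at most one. This is clear inside a segment and at a spare leaf. Between segments it follows from condition 2, equation (1) and Lemma 9(b). The same cases show that the coloring is proper when $q=3$.

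Coordinate $i$ of $D$ vanishes on $V_i$, so $D(v)_i\le d(v,V_i)$. Conversely, by condition 1 and Lemma 9(c), a vertex of color $i$ at distance $D(v)_i$ occurs in the segment of $v$, or in its cherry if $v$ is spare. Hence $D(v)$ is the code of $v$.

Now regard a spare leaf attached to the segment labeled $(t,g)$ as a one-vertex segment labeled $(t+2,g)$. By conditions 3 and 4, all labels remain different. Every vertex on level $\ell$ then has code $\kappa(\ell-t,g)$, where $(t,g)$ is the label of its own segment.

When $q=2$, all labels have even level. Lemma 9(a) therefore shows, for both values of $q$, that two vertices with the same level and code lie in the same segment. A segment has at most one vertex on each level, so the two vertices coincide. ∎

**Theorem 11.** *If $I$ has a solution, then $R_I$ is $q$-level-resolvable. If $I$ has no solution, then $R_I$ is a $q$-obstruction.*

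*Proof.* **From a solution to a coloring.** Let $(x_h,y_h)_{h\in[J]}$ be a solution. These pairs are the edges of an $r$-regular bipartite multigraph on disjoint copies of $X$ and $Y$. By König's edge-coloring theorem, it has a proper edge coloring with $r$ colors. We may therefore assign $(i_h,g_h)\in A\times\mathbb Z_q$ to each $h$ so that indices with the same $x_h$, or with the same $y_h$, receive different values.

For each gadget $s$ we form a *chain* of labels, each a successor of the previous one. It consists of a spine label, at most five connecting labels, and one or three main labels, in this order.

*Spine labels.* The chain of gadget $s$ starts with
$$\sigma_s=(-\Lambda s-15-\varepsilon,\ s\bmod q).$$
For $s\ge2$, the label $\sigma_{s-1}$ has level $-\Lambda s+16$. It is a successor of $\sigma_s$ with midpoint $-\Lambda s$.

*Main labels.* A blocker of level $t$ has one main label $(t,g)$, where the $q$ blockers of level $t$ receive different values of $g$. For target gadget $h$, put
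$$t_h=P+8x_h+i_h,\qquad t'_h=11P+8y_h+3-\varepsilon-i_h.$$
Its main labels are
$$(2P+1-\varepsilon-t_h,\ g_h+1),\qquad(t_h,\ g_h),\qquad(t'_h,\ g_h-1).$$
Their levels are regular. The second is a successor of the first with midpoint $P$. Since $x_h+y_h=b_h$, the third is a successor of the second with midpoint $f_h$. The level of the first lies in $[P-8U-3,\,P)$ and is thus larger than 7.

*Connecting labels.* After $\sigma_s$ we insert the labels
$$\bigl(-\Lambda s+18+(3+\varepsilon)(j-1),\ (s-j)\bmod q\bigr),\qquad j=1,\dots,n_s,$$
for some $n_s\in\{0,\dots,5\}$. Each is a successor of the preceding label. Their levels lie in $[-\Lambda s+18,\,-\Lambda s+34]$ and are at most 3.

We choose $n_s$ so that the first main label is also a successor of the label before it. The gap between their levels is always large enough. For $q=2$ the parity condition is automatic, so only $n_s\bmod2$ is prescribed, by the second entries. For $q=3$ the second entries prescribe $n_s\bmod3$, and the parity condition prescribes $n_s\bmod2$. A suitable $n_s$ exists in both cases.

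*Segments.* Remove the spare leaves. For $2\le s\le W$, cut the spine edge just below level $-\Lambda s$. For every midpoint $m$ of two consecutive labels in a chain, cut the path of that gadget just below level $m$. This edge belongs to gadget $s$, because the second label of its chain has level at least $-\Lambda s+18$, and so $m>-\Lambda s$.

Every remaining vertex with two children loses one of its child edges, so the components are vertical paths. The component containing the spine vertex on level $-\Lambda s$ continues into gadget $s$ and receives the label $\sigma_s$. The later components of that gadget receive the later labels of its chain. In particular, the components through $u_h$ and $w_h$ end in the leaves attached to these vertices.

We check the conditions of Lemma 10. Condition 2 holds by construction. Condition 1 follows from (1) wherever a segment meets a cut. It also holds at the other ends: the root is above the level of $\sigma_W$, each blocker keeps one leaf, and $t'_h<12P$.

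For condition 3, the spine labels and connecting labels have pairwise different levels, all at most 3. The main labels of the blockers are different and lie in closed cells. The second and third main labels of the target gadgets lie in open cells, and they are different by the choice of $(i_h,g_h)$. The first main labels have levels strictly between 7 and $P$, and they are an injective function of the second ones.

For condition 4, the last segment of a blocker of level $t$ contains its tip and has a label of level $t$. The level $t+2$ is the third or fourth level of a closed cell, and no label was placed there. Hence $R_I$ is $q$-level-resolvable.

**From a coloring to a solution.** Suppose that $R_I$ is not a $q$-obstruction. Then it is pendant in a tree with a resolving coloring that uses at most $q$ colors on $R_I$. By Observation 4(a), exactly $q$ colors are used.

Fix $h\in[J]$. The tip of gadget $J+1$ is active. This tip and $u_h$ both lie on level $P$, and they have a common ancestor on level $-\Lambda(J+1)\ge-P$. Their distance is therefore at most $4P$.

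By Lemmas 6 and 8, gadget $h$ has an active vertex $v_h$ on a regular level of an open cell, and this level is at most $5P+2$. The cell must be that of some $x_h\in X$. So $v_h$ is an ancestor of $w_h$, and
$$d(v_h,w_h)\le f_h-P-8x_h.$$

Now apply Lemmas 6 and 8 at $w_h$. They give an active vertex $v'_h$ of gadget $h$ on a regular level $\ell$ of an open cell, with
$$f_h-1\le\ell\le2f_h-P-8x_h+2=11P+8(b_h-x_h)+4.$$
Since $\ell>6P$, this is the cell of some $y_h\in Y$. Then $11P+8y_h\le\ell$, and integrality gives $x_h+y_h\le b_h$.

A cell has $|A|$ regular levels. By Lemma 5, they contain at most $q|A|=r$ active vertices in total. The gadgets are disjoint, so each element of $X$ and each element of $Y$ is chosen at most $r$ times. Thus $I$ has a solution. ∎

## 4. NP-hardness of PD and LC on Subcubic Trees

We now pass from level resolution to resolving colorings. Let $R$ be a binary rooted tree of height $H$ that contains a cherry, and let $p\ge q$.

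> **Construction of $R^+$ from $R$ and $p$.**
>
> Put $L=H+1$ and $N=(H+1)^{p+1}+1$.
>
> 1. Take a path $z_0,z_1,\dots,z_{NL}$, and make $z_{NL}$ the root.
> 2. Take copies $R_1,\dots,R_N$ of $R$, with roots $\rho_1,\dots,\rho_N$.
> 3. Join $z_{iL}$ to $\rho_i$ by a new path with $iL$ edges. Its vertices other than $z_{iL}$ form the *$i$-th stalk*.

The tree $R^+$ is binary and contains a cherry. For fixed $p$, its size is polynomial in that of $R$. All the $\rho_i$ have depth $NL$, whereas their distances $d(z_0,\rho_i)=2iL$ from the other end of the path are well separated.

Part (b) below uses a pigeonhole count of codes over many isomorphic subtrees. A similar count appears in the work of Hafidh, Baskoro and Primaskun [16] on complete $n$-ary trees.

**Lemma 12.**

*(a) If $R$ is $p$-level-resolvable, then $R^+$ has a resolving coloring with at most $p+1$ colors.*

*(b) If $R$ is a $p$-obstruction, then $R^+$ is a $(p+1)$-obstruction.*

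*Proof.* (a) Fix a coloring of $R$ as in Definition 3, and use it on every copy. Let $\alpha$ be the color of the root of $R$. If $q=3$, let $\beta$ be the color of one of its children. By Observation 4(a), $R$ contains a further color $\gamma$. Let $\delta$ be the distance in $R$ from the root to color $\gamma$.

Call the path $z_0,\dots,z_{NL}$ together with the stalks the *frame*. If $q=2$, color the frame with $\alpha$. If $q=3$, color it with $\alpha$ at even distance from $z_0$ and with $\beta$ at odd distance. This agrees with the colors of the $\rho_i$. Finally, recolor $z_0$ with a new color. The coloring is proper when $q=3$.

For every color used on $R$, a vertex of that color nearest to $\rho_i$ can be found in $R_i$. This is clear for $\alpha$ and $\beta$, and any other such color occurs only in the identically colored copies. Hence the vertices of $R_i$ keep their old distances to these colors.

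The code of a vertex $v$ determines the two numbers
$$\tau(v)=d(v,z_0),\qquad\mu(v)=d(v,V_\gamma)-\delta.$$
On the frame we have $\mu(v)=\min_i d(v,\rho_i)$. There are three kinds of vertices.

- For $v=z_t$, we have $\tau=t$ and $\mu=\min_i(|t-iL|+iL)\ge\tau$.
- On the $i$-th stalk, $iL<\tau\le2iL$. The root $\rho_i$ is at distance $2iL-\tau<\tau$, and every other $\rho_j$ is at distance at least $\tau$. So $\mu=2iL-\tau<\tau$.
- In $R_i$, we have $2iL\le\tau\le2iL+H$ and $\mu\le H$.

The first two cases show that $(\tau,\mu)$ distinguishes all vertices of the frame. Different copies have disjoint ranges of $\tau$. Two vertices of one copy with equal $\tau$ lie on the same level, so the old colors distinguish them.

It remains to compare $R_i$ with a frame vertex $v\ne\rho_i$ satisfying $2iL\le\tau(v)\le2iL+H$. Either $v$ is some $z_t$ and $\mu(v)\ge2L$, or $v$ lies on a stalk of index greater than $i$ and $\mu(v)\ge2L-H$. In both cases $\mu(v)>H$, so the code of $v$ differs from every code in $R_i$.

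(b) Let $R^+$ be pendant in $T$, and suppose that a resolving coloring of $T$ uses at most $p+1$ colors on $R^+$. Each $R_i$ is pendant in $T$ and is a $p$-obstruction, so it contains all $p+1$ of these colors. The corresponding entries in the code of $\rho_i$ thus lie in $\{0,\dots,H\}$.

By Observation 4(b), applied to $R^+$, the other entries do not depend on $i$. The $N$ roots therefore have at most $(H+1)^{p+1}<N$ different codes, a contradiction. ∎

**Theorem 13.** *On subcubic trees, PD is NP-complete for every fixed $k\ge3$, and LC is NP-complete for every fixed $k\ge4$. For all smaller values of $k$, the two problems are solvable in polynomial time on trees.*

*Proof.* Both problems are in NP, because codes can be computed by breadth-first search.

Fix $k\ge q+1$, and let $I$ be an instance of $r$-fold Sum Matching. Put $R^{(q)}=R_I$. For $p=q,\dots,k-1$, let $R^{(p+1)}$ be the tree $R^+$ built from $R^{(p)}$ and $p$. Since $k$ is fixed, $R^{(k)}$ is constructed in polynomial time. It is binary and hence subcubic.

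Suppose that $I$ has a solution. A resolving coloring in particular distinguishes vertices on the same level. So Theorem 11 and repeated use of Lemma 12(a) give a resolving coloring of $R^{(k)}$ with at most $k$ colors.

Suppose that $I$ has no solution. Then Theorem 11 and Lemma 12(b) show that $R^{(k)}$ is a $k$-obstruction. Taking $T=R^{(k)}$ in Definition 3, we see that every resolving coloring of it needs more than $k$ colors. NP-hardness now follows from Lemma 7.

The cases $k\le q$ are described by the characterizations in [3, 8]; we include a direct algorithm. Up to renaming, a tree has at most one coloring with fewer than $q$ colors, and we can test it. A resolving coloring with exactly $q$ colors has at least one active vertex. Since all codes are different, the count in Lemma 5 applies to the whole tree, which thus has at most $q^2$ low vertices.

Guess the active vertices and the colors of the low vertices. The rest of the coloring is determined by moving outward from an active vertex, because all neighbors of an inactive vertex have the same color. This leaves polynomially many colorings to test. ∎

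The cases $k=3$ for PD and $k=4$ for LC give the following.

**Corollary 14.** *Unless P = NP, neither PD nor LC can be solved on $n$-vertex subcubic trees in time $n^{f(k)}$ for any function $f$. Under the same assumption, no polynomial-time algorithm on these trees approximates $\mathrm{pd}$ within a factor smaller than $4/3$, or $\chi_L$ within a factor smaller than $5/4$.*

## 5. Conclusion

We have classified PD and LC on trees for every fixed number of colors. Each problem becomes NP-complete at the first value not covered by the known characterizations, already for maximum degree three. Bounding the number of colors, the degree and the treewidth together therefore does not make either problem tractable.

Our reduction separates $k$ colors from $k+1$. It leaves open whether the two parameters can be approximated on trees within a constant factor, or even within an additive constant. It also uses many long branches, so the complexity on caterpillars and the parameterization by the number of leaves are natural next questions.

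## References

[1] P. J. Slater, Leaves of trees, *Congressus Numerantium* 14 (1975) 549–559.

[2] F. Harary, R. A. Melter, On the metric dimension of a graph, *Ars Combinatoria* 2 (1976) 191–195.

[3] G. Chartrand, E. Salehi, P. Zhang, The partition dimension of a graph, *Aequationes Mathematicae* 59 (2000) 45–54.

[4] G. Chartrand, D. Erwin, M. A. Henning, P. J. Slater, P. Zhang, The locating-chromatic number of a graph, *Bulletin of the Institute of Combinatorics and its Applications* 36 (2002) 89–101.

[5] D. Kuziak, I. G. Yero, Metric dimension related parameters in graphs: A survey on combinatorial, computational and applied results, arXiv:2107.04877.

[6] D. Chakraborty, F. Foucaud, S. Nandi, S. Sen, D. K. Supraja, On locating and neighbor-locating colorings of sparse graphs, arXiv:2301.13557.

[7] J. A. Rodríguez-Velázquez, I. G. Yero, M. Lemańska, On the partition dimension of trees, *Discrete Applied Mathematics* 166 (2014) 204–209.

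[8] E. T. Baskoro, Asmiati, Characterizing all trees with locating-chromatic number 3, *Electronic Journal of Graph Theory and Applications* 1(2) (2013) 109–117.

[9] A. Behtoei, M. Anbarloei, A bound for the locating chromatic numbers of trees, *Transactions on Combinatorics* 4(1) (2015) 31–41.

[10] Y. Hafidh, E. T. Baskoro, On the locating chromatic number of trees, arXiv:1912.05775.

[11] D. O. Haryeni, E. T. Baskoro, Graphs with partition dimension 3 and locating-chromatic number 4, SciTePress conference proceedings, 2019.

[12] S. Li, M. Pilipczuk, Hardness of metric dimension in graphs of constant treewidth, arXiv:2102.09791.

[13] T. Benoit, Metric dimension is NP-complete on graphs of treewidth two, arXiv:2610.21133.

[14] P. Gutkovich, Z. S. Yeoh, Computing truncated metric dimension of trees, arXiv:2302.05960.

[15] W. Yu, H. Hoogeveen, J. K. Lenstra, Minimizing makespan in a two-machine flow shop with delays and unit-time operations is NP-hard, *Journal of Scheduling* 7 (2004) 333–348.

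[16] Y. Hafidh, E. T. Baskoro, D. I. D. Primaskun, The locating-chromatic number of an $n$-ary trees, arXiv:2001.00312.
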